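# The borderline BMO estimate for $p$-Poisson equations from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teixeira proved that solutions of $p$-Laplace type equations with measurable coefficients and a source in weak $L^{n/p}$ have bounded mean oscillation. We give a one-page proof that uses a single test function and the Sobolev and Sobolev–Poincaré inequalities. It needs no De Giorgi–Nash–Moser theory, no comparison solution and no compactness. Hölder continuity for the homogeneous equation, which is the main input of the earlier proofs, follows in a few more lines. We also prove Teixeira's two sharp Hölder estimates.

## 1. Introduction

### 1.1. Statements

Let $1<p<n$, and let $u\in W^{1,p}(B_1)$ be a distributional solution of
$$-\operatorname{div}a(x,Du)=f. \tag{1}$$
The field $a$ is measurable in $x$ and continuous in $\xi$. Teixeira [Te] assumes that it is $C^1$ in $\xi\ne0$, with
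$$|a(x,\xi)|+|\partial_\xi a(x,\xi)||\xi|\le\Lambda|\xi|^{p-1},\qquad \partial_\xi a(x,\xi)\zeta\cdot\zeta\ge\lambda|\xi|^{p-2}|\zeta|^2. \tag{H}$$
Integrating along the segment from $0$ to $\xi$ gives, with $\nu=\lambda/(p-1)$,
$$|a(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad a(x,\xi)\cdot\xi\ge\nu|\xi|^p. \tag{G}$$

The source lies in weak $L^q$, that is, $\|f\|_{q,\infty}=\sup_{t>0}t\,|\{|f|>t\}|^{1/q}<\infty$. Here $q=\theta n/p$ and $1\le\theta<p$. Put
$$\beta=\frac{p}{p-1}\cdot\frac{\theta-1}{\theta}=\frac{p-n/q}{p-1}\in[0,1),\qquad N=\|u\|_{L^p(B_1)}+\|f\|_{q,\infty}^{1/(p-1)}.$$
We write $u_E$ for the mean of $u$ over $E$, and
$$\langle w\rangle_E=\Big(\frac1{|E|}\int_E|w|^p\Big)^{1/p}.$$

The main theorem is the borderline case $\theta=1$.

**Theorem 1** ([Te, Theorem 3.1], under the weaker hypothesis (G)). *Assume (G) and $q=n/p$. For all $z\in B_{1/2}$ and $0<r\le1/2$,*
$$\langle u-u_{B_r(z)}\rangle_{B_r(z)}\le C(n,p,\nu,\Lambda)\,N.$$
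*In particular, $\|u\|_{\mathrm{BMO}(B_{1/2})}\le CN$.*

The companion results refer to the following estimate for a field $b$:
$$[h]_{C^\gamma(B_{1/2})}\le K\|h\|_{L^p(B_1)}\quad\text{whenever } h\in W^{1,p}(B_1)\text{ and }\operatorname{div}b(x,Dh)=0. \tag{R}$$
As in [Te], let $\alpha_0=\alpha_0(n,p,\lambda,\Lambda)$ be the optimal exponent for the homogeneous equation. It is the supremum of those $\gamma\in(0,1]$ for which (R) holds, with one constant $K$, for all $b$ satisfying (H). We shall prove that $\alpha_0>0$.

**Theorem 2** ([Te, Theorems 4.1 and 4.2]). *Assume (H) and $1<\theta<p$.*

*(i) If $0<\alpha\le\beta$ and $\alpha<\alpha_0$, then $\|u\|_{C^\alpha(B_{1/2})}\le C(n,p,\lambda,\Lambda,\alpha)\,N$.*

*(ii) If $|a(x,\xi)-a(y,\xi)|\le\tau(|x-y|)|\xi|^{p-1}$ for a modulus of continuity $\tau$, then $\|u\|_{C^\beta(B_{1/2})}\le C(n,p,\lambda,\Lambda,\theta,\tau)\,N$.*

Theorem 4.2 of [Te] is printed with $\|f\|$ in place of $\|f\|^{1/(p-1)}$; scaling forces the power used here. As noted in [Te], the functions $\log|x|$ and $|x|^\beta$ show that BMO cannot be replaced by $L^\infty$ and that $\beta$ cannot be increased.

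### 1.2. Previous results and proofs

The BMO estimate is also known for measure data satisfying $|\mu|(B_r)\le Cr^{n-p}$. Mingione [Mi] proved it for $p\ge2$. Phuc and Verbitsky [PV] proved it for nonnegative measures on $\mathbb R^n$ and all $1<p<n$. Hölder estimates under such density conditions are due to Rakotoson and Ziemer [RZ], Kilpeläinen and Malý [KM], and Kilpeläinen and Zhong [KZ].

Every earlier proof of Theorem 1 that I know rests on De Giorgi–Nash–Moser theory. The shortest route has five steps.

1. Prove local boundedness for the homogeneous equation, by an infinite iteration over levels or exponents [DG, Mo, Se].
2. Prove an oscillation lemma for bounded solutions. Short arguments are given by Moser [Mo], Tilli [Ti], and Klaus and Liao [KL].
3. Iterate over scales to obtain (R).
4. Approximate $u$ by a solution of a homogeneous equation. This is done by compactness in [Te], and by a Dirichlet problem and monotonicity in [Mi].
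5. Iterate over scales again.

If only (G) is assumed, monotonicity can be restored by constructing an auxiliary field; see Baroni [Ba, Lemma 2.6].

### 1.3. What is new

The contribution is the proof of Theorem 1. Put
$$U(x,y)=u(x)-u(y),\qquad Q_r(z)=B_r(z)\times B_r(z),\qquad Q_r=Q_r(0).$$
We show directly that, for one large constant $M$, the inequality
$$\big\langle(|U|-M)_+\big\rangle_{Q_r(z)}\le1$$
passes from the radius $r$ to the radius $r/2$. Two observations make this possible.

* A logarithmic test function can be continued linearly beyond the level $M$. It then applies to unbounded solutions, and the cost in the energy estimate is exactly the excess over $M$.
* Every odd function of $U$ has mean zero on $Q_r(z)$. So the Sobolev–Poincaré inequality applies at every scale, with no case distinction and no averages to keep track of.

Steps 1–4 are thus replaced by one energy estimate and one application of the Sobolev–Poincaré inequality. A single induction on the radius remains. No $L^\infty$ bound is proved or quoted, no auxiliary equation is solved, and all $p\in(1,n)$ are treated alike.

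Logarithmic test functions come from Moser [Mo]. Gaining a small factor from the Sobolev inequality on a small level set is De Giorgi's idea [DG]. Controlling an integral excess on shrinking balls is in the spirit of [KM]. Doubling the variables is familiar from viscosity solutions [IL]. To my knowledge, the combination used here is new.

Section 2 contains the whole proof of Theorem 1. Section 3.1 obtains Hölder continuity from the same lemma. Section 3.2 raises the exponent to the one in Theorem 2. Since $\alpha_0$ is defined through homogeneous solutions, that last step uses the classical Campanato-type comparison, for which I claim no novelty. The resulting proof of Theorem 2(i) quotes no regularity theorem for equations. Theorem 2(ii) quotes the Lipschitz estimate for $x$-independent fields, as [Te] does.

## 2. Proof of Theorem 1

In this section we assume only (G). Constants $C$ depend only on $n,p,\nu,\Lambda$. In particular, **they do not depend on $M$**. We begin with two routine facts.

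*The source.* Let $p^*=np/(n-p)$. Its conjugate exponent satisfies $(p^*)'<n/p\le q$, because $1<p<n$. Hence weak $L^q(B_2)$ embeds in $L^{(p^*)'}(B_2)$. The Hölder and Sobolev inequalities give
$$\Big|\int_{B_2}f\varphi\Big|\le C\|f\|_{q,\infty}\|D\varphi\|_{L^p(B_2)}\qquad\text{for }\varphi\in W^{1,p}_0(B_2). \tag{2}$$
By density, all such $\varphi$ are admissible test functions for an equation posed in $B_2$.

*Scaling.* For $r,t>0$, the function $\tilde u(x)=u(z+rx)/t$ solves (1) with
$$\tilde a(x,\xi)=(r/t)^{p-1}a(z+rx,t\xi/r),\qquad \tilde f(x)=r^pt^{1-p}f(z+rx).$$
Conditions (G) and (H) are preserved with the same constants, and
$$\|\tilde f\|_{q,\infty}\le(r^\beta/t)^{p-1}\|f\|_{q,\infty}. \tag{3}$$
Dividing $u$ by $t$ divides $N$ by $t$. So, apart from the trivial case $N=0$, we may give $N$ any positive value we like.

For $M\ge0$ define
$$d(t)=1+(M-|t|)_+,\qquad G(t)=\int_0^t\frac{d\sigma}{d(\sigma)}.$$
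The function $G$ is odd, $C^1$ and Lipschitz, and
$$|G(t)|=\log(1+M)+(|t|-M)\qquad\text{for }|t|\ge M. \tag{4}$$

**Lemma 3.** *Let $u\in W^{1,p}(B_2)$ solve (1) in $B_2$, with $\|f\|_{q,\infty}\le1$. For all $M\ge0$ and $c\in\mathbb R$,*
$$\int_{B_1}|D[G(u-c)]|^p\le C+C\int_{B_2}(|u-c|-M)_+^p.$$

*Proof.* Since $u-c$ solves the same equation, we may take $c=0$. Let $g(t)=\int_0^td(\sigma)^{-p}\,d\sigma$, which is also odd, $C^1$ and Lipschitz. For $0\le t\le M$ we have $g(t)\le d(t)^{1-p}/(p-1)$. For $t\ge M$ we have $d(t)=1$ and $g(t)=g(M)+t-M$. Therefore
$$|g(u)|\le d(u)^{p-1}|g(u)|\le w:=\frac1{p-1}+(|u|-M)_+.$$

Let $\eta(x)=\min\{1,2-|x|\}$ and test the equation with $\varphi=\eta^pg(u)\in W_0^{1,p}(B_2)$. We have
$$D\varphi=\eta^pd(u)^{-p}Du+p\,\eta^{p-1}g(u)D\eta.$$
Put $V=\eta|Du|/d(u)=\eta|D[G(u)]|$. By (G) and the bounds on $g(u)$,
$$a(x,Du)\cdot D\varphi\ge\nu V^p-p\Lambda V^{p-1}w,\qquad |D\varphi|\le V+pw.$$
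Now (2) and Hölder's inequality give, with norms in $L^p(B_2)$,
$$\nu\|V\|^p\le p\Lambda\|V\|^{p-1}\|w\|+C\big(\|V\|+\|w\|\big).$$
Young's inequality yields $\|V\|^p\le C+C\|w\|^p$, which implies the claim. ∎

**Lemma 4.** *There is $M=M(n,p,\nu,\Lambda)\ge1$ such that, for every $u$ as in Lemma 3,*
$$\big\langle(|U|-M)_+\big\rangle_{Q_2}\le1\quad\Longrightarrow\quad\big\langle(|U|-M)_+\big\rangle_{Q_1}\le\tfrac14.$$

*Proof.* Apply Lemma 3 with $c=u(y)$ and integrate over $y\in B_1$. By the hypothesis,
$$\int_{Q_1}|D_x[G(U)]|^p\le C.$$
The function $G(U)\in W^{1,p}(Q_1)$ changes sign when $x$ and $y$ are exchanged. So $D_y[G(U)]$ satisfies the same bound, and $G(U)$ has mean zero on $Q_1$. The Sobolev–Poincaré inequality on the bounded convex domain $Q_1\subset\mathbb R^{2n}$ gives
$$\int_{Q_1}|G(U)|^s\le C,\qquad s=\frac{2np}{2n-p}>p.$$
Where $|U|>M$, formula (4) shows that $|G(U)|$ is at least $\log(1+M)$ and also at least $|U|-M$. Hence
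$$\big(\log(1+M)\big)^{s-p}\int_{Q_1}(|U|-M)_+^p\le\int_{Q_1}|G(U)|^s\le C.$$
Since $C$ does not depend on $M$, it suffices to take $M$ large. ∎

*Proof of Theorem 1.* Take $M$ from Lemma 4. Fix $z\in B_{1/2}$ and put $e(r)=\langle(|U|-M)_+\rangle_{Q_r(z)}$ for $0<r\le1/2$. The triangle inequality gives
$$\langle U\rangle_{Q_r(z)}\le2|B_r|^{-1/p}N. \tag{5}$$
Normalize $N$ to be a small constant, depending only on $n$ and $p$, so that $\|f\|_{q,\infty}\le1$ and $e(r)\le1$ for $1/4\le r\le1/2$.

For $r\le1/4$, Lemma 4 applies to $u(z+rx)$, by (3) with $t=1$ and $\beta=0$. It shows that $e(2r)\le1$ implies $e(r)\le1$. By induction, $e(r)\le1$ for all $0<r\le1/2$. Jensen's inequality then gives
$$\langle u-u_{B_r(z)}\rangle_{B_r(z)}\le\langle U\rangle_{Q_r(z)}\le M+e(r)\le M+1.$$
Undoing the normalization proves the theorem. ∎

## 3. Hölder estimates

We use Campanato's characterization of Hölder functions [Ca] in the following form. If $0<\alpha<1$ and $\langle U\rangle_{Q_r(z)}\le Lr^\alpha$ for all $z\in B_{1/2}$ and $0<r\le1/2$, then
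$$\|u\|_{C^\alpha(B_{1/2})}\le C(n,p,\alpha)\big(L+\|u\|_{L^p(B_1)}\big). \tag{6}$$

### 3.1. Hölder continuity from the same lemma

The proof of Theorem 1 did not use the gap between $\frac14$ and $1$ in Lemma 4. That gap gives a Hölder exponent. With $M$ from Lemma 4, define $\alpha_1\in(0,1)$ by $2^{\alpha_1}=1+1/(2M)$.

**Corollary 5.** *Assume (G) and $0<\alpha\le\min\{\alpha_1,\beta\}$. Then $\|u\|_{C^\alpha(B_{1/2})}\le C(n,p,\nu,\Lambda,\alpha)\,N$.*

*Proof.* This time put $e(r)=\langle(r^{-\alpha}|U|-M)_+\rangle_{Q_r(z)}$. By (5), we may normalize $N$ so that $\|f\|_{q,\infty}\le1$ and $e(r)\le1$ for $1/4\le r\le1/2$.

Suppose that $r\le1/4$ and $e(2r)\le1$. Rescale with $t=(2r)^\alpha\ge r^\beta$. By (3) and Lemma 4,
$$\big\langle((2r)^{-\alpha}|U|-M)_+\big\rangle_{Q_r(z)}\le\tfrac14.$$
For $\sigma\ge0$ we have
$$(2^\alpha\sigma-M)_+\le2^\alpha(\sigma-M)_++(2^\alpha-1)M\le2(\sigma-M)_++\tfrac12.$$
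Hence $e(r)\le1$. By induction, $\langle U\rangle_{Q_r(z)}\le(M+1)r^\alpha$ for all $r\le1/2$, and (6) applies. ∎

When $f=0$, we may choose $\theta$ so that $\beta\ge\alpha_1$. This proves the De Giorgi–Nash–Moser Hölder estimate for these equations, and shows that $\alpha_0\ge\alpha_1>0$.

### 3.2. The sharp exponent

Here constants $c,C>0$ depend only on $n,p,\lambda,\Lambda$. We use two standard facts about a field $b$ satisfying (H). First, integrating (H) along a segment gives
$$(b(x,\xi)-b(x,\zeta))\cdot(\xi-\zeta)\ge c\,(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2. \tag{7}$$
Second, for each $u\in W^{1,p}(B_1)$ there is $h\in u+W_0^{1,p}(B_1)$ with $\operatorname{div}b(x,Dh)=0$. This is the existence theorem for monotone coercive operators [LL].

**Lemma 6.** *Let $0<\alpha<\gamma\le1$ and $K>0$. There are $\rho,\varepsilon\in(0,1/4]$, depending only on $n,p,\lambda,\Lambda,\alpha,\gamma,K$, with the following property. Let $a$ and $b$ satisfy (H), and let $b$ satisfy (R). Let $u\in W^{1,p}(B_2)$ solve (1) in $B_2$, and suppose that*
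$$\|f\|_{q,\infty}\le\varepsilon,\qquad|a(x,\xi)-b(x,\xi)|\le\varepsilon|\xi|^{p-1}\quad\text{for }x\in B_1.$$
*Then $\langle U\rangle_{Q_2}\le1$ implies $\langle U\rangle_{Q_{2\rho}}\le\rho^\alpha$.*

*Proof.* Subtract the mean $u_{B_2}$, so that $\langle u\rangle_{B_2}\le1$. Lemma 3 with $M=0$, for which $G(t)=t$, gives $\|u\|_{W^{1,p}(B_1)}\le C$.

Let $h\in u+W^{1,p}_0(B_1)$ solve $\operatorname{div}b(x,Dh)=0$. Testing with $h-u$ gives $\|Dh\|_{L^p(B_1)}\le(\Lambda/\nu)\|Du\|_{L^p(B_1)}$. By Poincaré's inequality, $\|h\|_{W^{1,p}(B_1)}\le C$.

Put $S=|Du|+|Dh|$ and write $|Du-Dh|=ST$ with $0\le T\le1$. Test both equations with $u-h$. By (7) and (2),
$$c\int_{B_1}S^pT^2\le\int_{B_1}f\,(u-h)+\int_{B_1}\big(b(x,Du)-a(x,Du)\big)\cdot D(u-h)\le C\varepsilon.$$
Since $T^p\le T$, the Poincaré and Cauchy–Schwarz inequalities give
$$\int_{B_1}|u-h|^p\le C\int_{B_1}S^pT\le C\Big(\int_{B_1}S^p\Big)^{1/2}\Big(\int_{B_1}S^pT^2\Big)^{1/2}\le C\sqrt\varepsilon.$$
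By (R), for $\rho\le1/4$,
$$\langle U\rangle_{Q_{2\rho}}\le\operatorname*{osc}_{B_{2\rho}}h+2\langle u-h\rangle_{B_{2\rho}}\le CK\rho^\gamma+C\rho^{-n/p}\varepsilon^{1/(2p)}.$$
Choose first $\rho$ and then $\varepsilon$ so that each of the last two terms is at most $\rho^\alpha/2$. ∎

*Proof of Theorem 2.* We apply Lemma 6 to the rescaled functions $\tilde u(x)=u(z+rx)/(2r)^\alpha$, for $z\in B_{1/2}$ and $0<r\le r_0$. The choices in the two cases are as follows.

* In case (i), take $\gamma=(\alpha+\alpha_0)/2$, $b=\tilde a$ and $r_0=1/4$. Then (R) holds with a uniform $K$, by the definition of $\alpha_0$.
* In case (ii), take $\alpha=\beta$, $\gamma=1$ and $b(\xi)=\tilde a(0,\xi)$. An $x$-independent field satisfying (H) satisfies (R) with $\gamma=1$ and $K=K(n,p,\lambda,\Lambda)$. This is the classical interior Lipschitz estimate [DB, To]. Choose $r_0\le1/4$ with $\tau\le\varepsilon$ on $[0,r_0]$, so that $|\tilde a-b|\le\varepsilon|\xi|^{p-1}$ on $B_1$.

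By (5), we may normalize $N$ to be a constant so small that $\|f\|_{q,\infty}\le\varepsilon$ and
$$\langle U\rangle_{Q_R(z)}\le R^\alpha \tag{8}$$
for $2\rho r_0\le R\le1/2$. Since $\alpha\le\beta$, (3) gives $\|\tilde f\|_{q,\infty}\le\varepsilon$ for every $r\le r_0$. Lemma 6 therefore shows that (8) passes from any radius $R=2r\le2r_0$ to the radius $\rho R$. By induction, (8) holds for all $0<R\le1/2$. Apply (6) and undo the normalization. ∎

## References

[Ba] P. Baroni, *Sharp Hölder estimates for $p$-Laplace type equations with measure data*, arXiv:2612.06270 (2026).

[Ca] S. Campanato, *Proprietà di hölderianità di alcune classi di funzioni*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175–188.

[DG] E. De Giorgi, *Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari*, Mem. Accad. Sci. Torino (3) 3 (1957), 25–43.

[DB] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.

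[IL] H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[KM] T. Kilpeläinen and J. Malý, *The Wiener test and potential estimates for quasilinear elliptic equations*, Acta Math. 172 (1994), 137–161.

[KZ] T. Kilpeläinen and X. Zhong, *Removable sets for continuous solutions of quasilinear elliptic equations*, Proc. Amer. Math. Soc. 130 (2002), 1681–1688.

[KL] C. Klaus and N. Liao, *A short proof of Hölder continuity for functions in DeGiorgi classes*, Ann. Acad. Sci. Fenn. Math. 43 (2018), 931–934.

[LL] J. Leray and J.-L. Lions, *Quelques résultats de Višik sur les problèmes elliptiques non linéaires par les méthodes de Minty–Browder*, Bull. Soc. Math. France 93 (1965), 97–107.

[Mi] G. Mingione, *The Calderón–Zygmund theory for elliptic problems with measure data*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 195–261.

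[Mo] J. Moser, *A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations*, Comm. Pure Appl. Math. 13 (1960), 457–468.

[PV] N. C. Phuc and I. E. Verbitsky, *BMO solutions to quasilinear equations of $p$-Laplace type*, arXiv:2105.05282 (2021).

[RZ] J.-M. Rakotoson and W. P. Ziemer, *Local behavior of solutions of quasilinear elliptic equations with general structure*, Trans. Amer. Math. Soc. 319 (1990), 747–764.

[Se] J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964), 247–302.

[Te] E. V. Teixeira, *Sharp regularity for general Poisson equations with borderline sources*, J. Math. Pures Appl. 99 (2013), 150–164. Theorem numbers and statements refer to the arXiv version, first posted in September 2011.

[Ti] P. Tilli, *Remarks on the Hölder continuity of solutions to elliptic equations in divergence form*, Calc. Var. Partial Differential Equations 25 (2006), 395–401.

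[To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
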